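\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cT}{\mathcal T}
\newcommand{\tc}{\tau_{\mathrm c}}
\newcommand{\tb}{\tau_{\mathrm b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Spectral Mantel Theorem for Quantum Transport:\\
Every Order and a Nonbipartite Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider triangle-free graphs of order $n$ that maximize the average
quantum transition probability between distinct vertices at time $\tau/n$.
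Song proved that the balanced complete bipartite graph is the unique
maximizer when $\tau$ lies in a compact subset of $(0,\tc)$, where
$\tc\approx3.79099$, and $n$ exceeds an unspecified bound. We prove this
for every $n\ge2$ and every $\tau\in(0,\tc]$. The interval cannot be
enlarged, and its endpoint settles a problem of Song. We also study the
limiting problem beyond $\tc$. Its maximizer is bipartite up to
$\tau=9/2$, no maximizer is bipartite for $4.74\le\tau\le24$, and the
maximizer is bipartite again at all sufficiently large times. In
particular, the second threshold in Song's other problem is finite and
lies in $[4.5,4.74]$. At suitable times beyond $\tc$, the exact finite
maximizers are incidence graphs of symmetric designs. The main tools are
concavity in the fourth spectral moment, a trace bound for the return
probability, and an extremal choice of pentagon.
\end{abstract}

\section{Introduction}

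Among triangle-free graphs of order $n$, the graph
$T_2(n)=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has the most edges, by
Mantel's theorem \cite{Mantel}, and the largest spectral radius, by Nosal's
inequality \cite{Nosal}. Both statements hold for every $n$. Objectives
involving other eigenvalues can favor very different graphs. For example,
the sum of the largest and smallest eigenvalues, divided by the order, is
maximized by blow-ups of the Higman--Sims graph \cite{CCZ}.

A continuous-time quantum walk \cite{FG} gives an objective involving the
whole spectrum, namely the probability that the walker is found away from
a random starting vertex. M\"ulken and Blumen \cite{MB} used the
complementary return probability to measure transport efficiency. Song
\cite{Song} introduced the corresponding extremal problem for
triangle-free graphs and found the scaled time at which $T_2(n)$ stops
being asymptotically optimal. That paper is the closest earlier work, and
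we know of no later improvement of its results. It ends with two problems:
whether $T_2(n)$ is exactly optimal at the critical time, and how long the
limiting maximizer stays bipartite afterward.

We solve the first problem and remove the restriction to large orders.
For the second, we show that the bipartite phase ends, locate its end
within an interval of length $0.24$, and prove that it later returns.

\subsection{Exact extremality at every order}

Write $\cT_n$ for the set of triangle-free graphs of order $n$. For
$G\in\cT_n$ with adjacency matrix $A$, put
\[
 F_G(t)=\frac1{n(n-1)}\sum_{u\ne v}|(\e^{-\ii tA})_{vu}|^2.
\]
Let $\tc\approx3.79099$ be the positive root of $\tau=4\sin(\tau/2)$.

\begin{theorem}\label{thm:finite}
For every $n\ge2$ and every $0<\tau\le\tc$, the graph $T_2(n)$ is, up to
isomorphism, the only maximizer of $F_G(\tau/n)$ over $\cT_n$.
\end{theorem}

In \cite[Theorem~1.1]{Song} this is proved for $\tau$ in a compact set
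$I\subset(0,\tc)$ and $n\ge n_0(I)$, with $n_0(I)$ unspecified. The same
theorem shows that the conclusion fails for each $\tau>\tc$ once $n$ is
large, so our interval is best possible. The case $\tau=\tc$ answers
\cite[Problem~9.2]{Song} affirmatively.

\subsection{The phases beyond the critical time}

We use the language of graphons \cite{Lovasz}, and uniqueness of a graphon
is always meant up to weak isomorphism. If $G_n\to W$, then
$n^2F_{G_n}(\tau/n)$ converges, locally uniformly in $\tau$, to
\[
 \Phi_\tau(W)=\tau^2t(K_2,W)
 +2\sum_{r\ge2}\frac{(-1)^{r+1}\tau^{2r}}{(2r)!}\,t(C_{2r},W);
\]
see \cite[Theorem~2.3]{Song}. Let $B_q$ be the balanced bipartite graphon
with constant value $q$ across its parts. For $\tau\ge\tc$ define
$z_\tau$, $p_\tau$ and $q_\tau$ by
\begin{equation}\label{eq:z}
 \tau=4(z_\tau-\sin z_\tau),\qquad p_\tau=z_\tau/\tau,\qquad q_\tau=2p_\tau.
\end{equation}
Then $B_{q_\tau}$ is the unique maximizer of $\Phi_\tau$ among bipartite
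graphons \cite[Theorem~6.3]{Song}. By \cite[Theorem~1.3]{Song}, it is the
unique triangle-free maximizer on $(\tc,\tc+\varepsilon_0)$ for some
unspecified $\varepsilon_0>0$. Let $(\tc,\tb)$ be the largest open interval
of this kind. Problem~9.1 of \cite{Song} asks for $\tb\in(\tc,\infty]$.

\begin{theorem}\label{thm:phases}
Consider the maximizers of $\Phi_\tau$ among triangle-free graphons.
\begin{enumerate}
\item[(i)] For $\tc\le\tau\le9/2$, the only maximizer is $B_{q_\tau}$.
\item[(ii)] For $4.74\le\tau\le24$, no maximizer is bipartite.
\item[(iii)] For all sufficiently large $\tau$, the only maximizer is
$B_{q_\tau}$.
\end{enumerate}
In particular, $4.5\le\tb\le4.74$.
\end{theorem}

We do not determine $\tb$ exactly; Section~\ref{sec:questions} gives a
candidate value. Part~(i) has the following finite consequence.

\begin{theorem}\label{thm:designs}
There is $n_1$ such that, for $n\ge n_1$ and $\tc\le\tau\le9/2$, every
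maximizer of $F_G(\tau/n)$ over $\cT_n$ is bipartite. Suppose moreover that
$n=2v$, that $0.9v\le k<v$, and that a symmetric $(v,k,\lambda)$ design
exists. Then, at some $\tau\in(\tc,9/2)$, the maximizers are precisely the
incidence graphs of the symmetric $(v,k,\lambda)$ designs.
\end{theorem}

This applies to the complements of all projective planes of large order.

\subsection{Proof strategy}

Each eigenvalue contributes to $\Phi_\tau$ a penalty that is concave in its
fourth power. Section~\ref{sec:spectral} combines this with a four-cycle
inequality. The resulting bound does not need the six-vertex certificate
of \cite{Song}, and it is strong enough to prove
Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

A graphon that competes with $B_{q_\tau}$ for $\tau\le9/2$ must have density
above $2/5$, nearly constant degrees, and many pentagons.
Section~\ref{sec:pentagons} gives inequalities that make these properties
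incompatible. Theorems~\ref{thm:phases} and~\ref{thm:designs} are proved in
Sections~\ref{sec:phases} and~\ref{sec:designs}. Two numerical lemmas are
proved in the appendix.

\section{Spectral representation and a four-cycle bound}\label{sec:spectral}

Let $W$ be a triangle-free graphon with integral operator $T$. Write
\[
 g_x=W(x,\cdot),\qquad d=T\mathbf1,\qquad p=\int d,\qquad
 \eta=\frac12-p,\qquad t_k=t(C_k,W).
\]
The measure of a set $X$ is $|X|$, and $\|\cdot\|$ is the $L^2$ norm.
Pointwise statements hold almost everywhere. Triangle-freeness gives
$\ip{g_x}{Tg_x}=0$, and $g_x,g_y$ have disjoint supports when $W(x,y)>0$.

Let $\rho=\lambda_1,\lambda_2,\ldots$ be the nonzero eigenvalues of $T$,
with $\rho$ the largest. Put $\sinc z=(\sin z)/z$,
$L(z)=z^2-2(1-\cos z)$, and $h(s)=h_\tau(s)=L(\tau s)/\tau^2$. By
\cite[Proposition~3.1 and Lemma~3.2]{Song},
\begin{equation}\label{eq:spectral}
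 \Psi_\tau(W):=\frac{\Phi_\tau(W)}{\tau^2}=p-\sum_jh(\lambda_j),\qquad
 p\le\rho\le\sqrt{p/2}\le\frac12,\qquad |\lambda_j|\le\rho.
\end{equation}
Also $p=1/2$ only for $B_1$ \cite[Lemma~3.3]{Song}. The function $h$ is
even, nonnegative and strictly convex, with $h'(s)=2s(1-\sinc\tau s)$.
We have $\Psi_\tau(B_{2s})=s-2h(s)$ and $h'(p_\tau)=1/2$.

\begin{lemma}\label{lem:concave}
The function $\phi(y)=h(y^{1/4})$ is increasing and concave on
$[0,\infty)$. Hence $\phi$ is subadditive and $h(s)/s^4$ decreases for
$s>0$. If $\tau\le\tc$, then $\phi'(y)\le\frac65-\frac45\sqrt y$ on
$[0,1/16]$.
\end{lemma}

\begin{proof}
With $z=\tau s$,
\[
 \phi'(s^4)=\frac{1-\sinc\tau s}{2s^2}
 =\frac{\tau^2}2\,\frac{z-\sin z}{z^3}
 =\frac{\tau^2}4\int_0^1(1-x)^2\cos(zx)\,dx.
\]
The derivative of $(z-\sin z)/z^3$ has the sign of
$3\sin z/(2+\cos z)-z$. This last function vanishes at zero and has
derivative $-(1-\cos z)^2/(2+\cos z)^2$. Concavity follows.

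For $s\le1/2$, the first expression increases with $\tau\in(0,\tc]$, so
take $\tau=\tc$. The integral is convex in $s^2$, because $\cos\sqrt y$ is
convex on $[0,\pi^2]$. The endpoint values are
$\phi'(0)=\tc^2/12<6/5$ and $\phi'(1/16)=1$.
\end{proof}

The next inequality expresses the nonnegativity of the induced $2K_2$
density, whose expansion appears in the proof of \cite[Lemma~4.5]{Song}.
Razborov \cite{Razborov} proved other four-cycle bounds for triangle-free
graphs.

\begin{lemma}\label{lem:c4}
Put $c(p)=2p^3-p^2/2$ and $\sigma=\ip d{Td}-p^3$. Then $\sigma\ge0$ and
$t_4\ge c(p)+2\sigma$.
\end{lemma}

\begin{proof}
The first assertion is the Blakley--Roy inequality \cite{BR} for walks of
length three. If $W(x,y)>0$, then $f=1-g_x-g_y\ge0$, and so
\[
 0\le\ip f{Tf}=p-2Td(x)-2Td(y)+2\ip{g_x}{Tg_y}.
\]
Integration against $W(x,y)$ gives $p^2-4\ip d{Td}+2t_4\ge0$.
\end{proof}

\begin{proposition}\label{prop:deficit}
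For $0<\tau\le\tc$ and every triangle-free $W$,
\[
 \Psi_\tau(B_1)-\Psi_\tau(W)\ge\tfrac85\min\{\eta,\tfrac18\}^2.
\]
\end{proposition}

\begin{proof}
Suppose first that $p\ge1/4$. The numbers $\lambda_j^4$ are at most
$y_1=p^2/4$, and their sum is at least $c(p)$. Place intervals of these
lengths end to end from zero and reduce them modulo $y_1$. Since $\phi'$
decreases, its integral over the image of the $j$th interval is at most
$\phi(\lambda_j^4)$. With $y_2=c(p)-y_1\le y_1$, this gives
\[
 \Psi_\tau(W)\le U(p):=
 \begin{cases}
 p-\phi(c(p)),&1/4\le p\le3/8,\\
 p-\phi(y_1)-\phi(y_2),&3/8\le p\le1/2.
 \end{cases}
\]
If $p\le1/4$, then $\Psi_\tau(W)\le p\le U(1/4)$. The function $U$ is
continuous, and $U(1/2)=\Psi_\tau(B_1)$.

On the first interval, $U'\ge1-\frac65(6p^2-p)>0$. On the second,
$4\sqrt{y_1}=1-2\eta$ and
$4\sqrt{y_2}=(1-2\eta)\sqrt{1-8\eta}\ge1-8\eta$. Lemma~\ref{lem:concave}
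therefore gives
\begin{align*}
 U'(p)&\ge1-\frac p2\Bigl(1+\frac25\eta\Bigr)
 -\Bigl(6p^2-\frac32p\Bigr)\Bigl(1+\frac85\eta\Bigr)\\
 &\ge5\eta-6\eta^2-\frac\eta{10}-\frac{6\eta}5=3.7\eta-6\eta^2.
\end{align*}
Thus $U$ increases, and
$U(1/2)-U(p)\ge1.85\eta^2-2\eta^3\ge\frac85\eta^2$ for $\eta\le1/8$.
\end{proof}

\section{Exact finite maximizers through the critical time}\label{sec:finite}

For a graph $G$ of order $n$ with step graphon $W_G$, put $t=\tau/n$ and
\[
 S(G)=n(n-1)F_G(t),\qquad
 \Phi(G)=\Phi_\tau(W_G)=2\Tr(I-\cos tA).
\]
Unitarity gives $S(G)=n-\sum_u|(\e^{-\ii tA})_{uu}|^2$. The real parts of
the diagonal entries sum to $n-\Phi(G)/2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:trace}
 S(G)\le\psi(\Phi(G)),\qquad \psi(x)=x-\frac{x^2}{4n},
\end{equation}
with equality when the diagonal is real and constant. This is a form of
the trace bound used in \cite{MB}. Write $k=\lfloor n/2\rfloor$ and
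$N=\lfloor n^2/4\rfloor$.

\begin{lemma}\label{lem:bip}
If $0<\tau\le\tc$ and $G\not\cong T_2(n)$ is bipartite, then
$\Phi(G)\le\Phi(T_2(n))-t^2/k$.
\end{lemma}

\begin{proof}
Let $G$ have spectral radius $\varrho$ and parts $P,Q$ of sizes
$1\le a\le b$. Applying $A$ to the indicator of $P$ gives
\[
 \varrho^2\ge\frac1a\sum_{u\in Q}d_u^2
 =2e(G)-ab+\frac1a\sum_{u\in Q}(a-d_u)^2.
\]
Either $ab\le N-1$, or $a=k$ and a cross-edge is missing. In both cases
$2e(G)\le\varrho^2+N-1/k$. Since $\pm\varrho$ are eigenvalues,
\[
 \Phi(G)\le2t^2e(G)-2L(t\varrho)
 \le t^2(N-1/k)+(t\varrho)^2-2L(t\varrho).
\]
The function $x^2-2L(x)$ has derivative $4\sin x-2x\ge0$ on $[0,\tc/2]$,
and $t\varrho\le t\sqrt N\le\tc/2$. The result follows from
$\Phi(T_2(n))=2t^2N-2L(t\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $X=1-\cos(t\sqrt N)$. Then $0<X\le1-\cos(\tc/2)<4/3$ and
$X\le t^2N/2$. For $T_2(n)$, the diagonal of $\e^{-\ii tA}$ equals $1-X/a$
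on a part of size $a$. Hence
\[
 \Phi(T_2(n))=4X,\qquad S(T_2(n))=4X-nX^2/N.
\]
For $n=2$ the latter value is positive, as required. For $n=3$, the other
two graphs have values $0$ and $4Y-2Y^2$, where $Y=1-\cos t<X$. Both are
smaller, since $4X-\frac32X^2$ increases strictly on $[0,4/3]$.

Let $n\ge4$, let $G\not\cong T_2(n)$, and put $\Delta=4X-\Phi(G)$. By
\eqref{eq:trace} and concavity of $\psi$,
\[
 S(G)\le\psi(4X)-\Bigl(1-\frac{2X}n\Bigr)\Delta
 =S(T_2(n))+\frac{(n^2-4N)X^2}{nN}-\Bigl(1-\frac{2X}n\Bigr)\Delta.
\]
As $n^2-4N\le1$, it suffices to show $\Delta>\Delta_0$, where
\begin{equation}\label{eq:target}
 \Delta_0:=\frac{X^2}{N(n-2X)}<\frac{2t^2}{3n-8}.
\end{equation}
For bipartite $G$, Lemma~\ref{lem:bip} gives $\Delta\ge2t^2/n>\Delta_0$.

Suppose that $G$ is not bipartite, so that $n\ge5$. A nonbipartite
triangle-free graph has at most $(n-1)^2/4+1$ edges \cite{Erdos}. Thus
$W_G$ has $\eta\ge(2n-5)/(2n^2)$, a number smaller than $1/8$. Moreover
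$\Phi_\tau(B_1)-4X\le2t^2(n^2/4-N)$, because $4(1-\cos(t\sqrt y))$ has
derivative at most $2t^2$ in $y$. Proposition~\ref{prop:deficit} yields
\[
 \frac\Delta{t^2}\ge\frac85\Bigl(1-\frac5{2n}\Bigr)^2-\frac{n^2-4N}2.
\]
The right side exceeds $1/5$ for $n=6$. For $n\ge7$ it is at least
$\frac85(\frac9{14})^2-\frac12>\frac2{13}$. By \eqref{eq:target}, these
cases are proved.

Finally, if $n=5$, then $G=C_5$. Put $y=t^2<0.576$. The traces of
$A^2,A^4,A^6$ are $10,30,100$, so Taylor bounds for the cosine give
\[
 \Phi(C_5)\le10y-\tfrac52y^2+\tfrac5{18}y^3,\qquad
 4X\ge12y-6y^2+\tfrac65y^3-\tfrac9{70}y^4.
\]
Hence $\Delta/y\ge2-\frac72y+\frac{83}{90}y^2-\frac9{70}y^3$, which
decreases on $[0,0.576]$. If $y\le1/2$, then
$\Delta/y>0.46>2/7>\Delta_0/y$. If $y\ge1/2$, then $\Delta>0.26y\ge0.13$,
whereas $X<4/3$ gives $\Delta_0<8/63<0.13$.
\end{proof}

\section{Pentagons and degree irregularity}\label{sec:pentagons}

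We return to a triangle-free graphon $W$, now with $p\ge2/5$. Put
$u=d-p$, with positive and negative parts $u_+$ and $u_-$, and set
\[
 v=\|u\|^2,\qquad v_-=\|u_-\|^2,\qquad
 \xi=p-\tfrac25,\qquad b=3p-1=\tfrac15+3\xi.
\]

\subsection{Estimates involving low degrees}

\begin{lemma}\label{lem:degrees}
\begin{enumerate}
\item[(a)] We have $\rho\ge p+v_-/p$.
\item[(b)] If no eigenvalue is below $-p$, then $v\le\sigma/p$ and
$v_-\le(1+2p)\sigma/(8p^2)$.
\item[(c)] If $v_-\le0.001$, then the density of pentagons rooted at $x$
satisfies
\[
 \ip{Tg_x}{T^2g_x}\le\Gamma(p):=\frac{(p+0.02)^3}{27(2p-0.05)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $f=1-u_-/p$ has $0<\|f\|\le1$, and
\[
 \ip f{(T-p)f}=\frac{2v_-}p+\frac{\ip{u_-}{Tu_-}-pv_-}{p^2}\ge\frac{v_-}p.
\]

(b) Expansion gives $\sigma=2pv+\ip u{Tu}\ge pv$. Put
$\ell=\int u_+=\int u_-$ and $f=u_+-\ell$. Since $\ip df=\|u_+\|^2\ge0$,
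we have $\ip{u_+}{Tu_+}\ge p\ell^2-p\|f\|^2$. If $u(x)<0$, then
$d(x)<p\le1/2$, and
\[
 Tu_+(x)=\ell d(x)+\ip{g_x-d(x)}f\le p\ell+\sqrt{p(1-p)}\,\|f\|.
\]
Discarding the nonnegative term $\ip{u_-}{Tu_-}$, we obtain
\begin{align*}
 \sigma-2pv_-&\ge2p\|u_+\|^2+\ip{u_+}{Tu_+}-2\ip{u_-}{Tu_+}\\
 &\ge p\ell^2-2\sqrt{p(1-p)}\,\ell\|f\|+p\|f\|^2\ge-(1-2p)\ell^2.
\end{align*}
Now use $4\ell^2\le v\le\sigma/p$.

(c) Put $f=Tg_x$ and $s=d(x)$. The function $f$ vanishes where $g_x>0$.
If $W(y,y')>0$, then $f(y)+f(y')\le s$ and $g_x(y)+g_x(y')\le1$. Together
these facts give $f(y)f(y')\le\frac{s^2}4(1-g_x(y)-g_x(y'))$. Thus
\[
 \ip f{Tf}\le\frac{s^2}4\bigl(p-2\ip{g_x}d\bigr)
 \le\frac{s^2}4\bigl(p-2ps+2\sqrt{sv_-}\bigr).
\]
Use $2\sqrt{sv_-}\le0.02+0.05s$ and maximize over $s\ge0$.
\end{proof}

\subsection{An extremal pentagon}

A \emph{pentagon} is a tuple $(x_i)_{i\in\mathbb Z_5}$ with
$W(x_i,x_{i+1})>0$ for every $i$. Its degrees sum to at most $2$, an
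observation familiar from the theorem of Andr\'asfai, Erd\H os and S\'os
\cite{AES}. We apply it to a pentagon whose degrees cannot be increased.

\begin{lemma}\label{lem:pentagon}
Suppose that $t_5>0$, and let $\omega$ be the essential infimum of
$\sum_iu_-(x_i)^2$ over all pentagons. Then
\begin{align}
 v_-&\ge\omega\bigl(b-\sqrt{5\omega/2}\bigr),\label{eq:pent1}\\
 \xi+15\xi^2&\le3\omega
 +(\sqrt{2\omega}-5\xi)_+(\sqrt{5\omega}-5\xi)_++\tfrac54v.
 \label{eq:pent2}
\end{align}
\end{lemma}

\begin{proof}
Let $K\subset[0,1]^5$ be the essential range of $(d(x_i))_i$ on the set of
pentagons. It is compact. Choose $s\in K$ with
$\sum_i(p-s_i)_+^2=\omega$ and, subject to this, with $\sum_is_i$ maximal.
Put $w_i=(p-s_i)_+$ and $w=\sum_iw_i$.

For a pentagon, let $I_i=\{g_{x_i}>0\}$ and $V_i=I_{i-1}\cap I_{i+1}$.
Almost every pentagon has two properties. First, $I_i\cap I_{i+1}$ is null
for each $i$. Second, by Fubini's theorem, replacing $x_i$ by almost any
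point of $V_i$ gives a pentagon with degree vector in $K$. Take a sequence
of such pentagons whose degree vectors tend to $s$ and for which
$|V_i|\to a_i$. Along this sequence,
\begin{equation}\label{eq:local}
 d\le s_i+o(1)\quad\text{uniformly on }V_i.
\end{equation}
Otherwise $K$ would contain a vector obtained from $s$ by increasing one
coordinate, contrary to the choice of $s$.

The sets $V_i$ are disjoint. A point in their union lies in two of the
sets $I_j$, and any other point lies in at most one. Also $I_i$ is disjoint
from $I_{i-1}\cup I_{i+1}$, and $V_i,I_{i+2},I_{i+3}$ are pairwise disjoint.
Since $|I_i|\ge d(x_i)$, the numbers $a_i$ and $r=1-\sum_ia_i\ge0$ satisfy
\begin{gather}
 b-w_{i-1}-w_i-w_{i+1}\le a_i\le1-2p+w_{i+2}+w_{i+3},\label{eq:ai}\\
 r+\sum_i(s_i-p)_+\le w-5\xi.\label{eq:r}
\end{gather}

By \eqref{eq:local} and \eqref{eq:ai},
\[
 v_-\ge\sum_ia_iw_i^2\ge b\omega-\sum_iw_i^2(w_{i-1}+w_i+w_{i+1}).
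\]
Let $\kappa$ be the maximum of the last cubic form on the unit sphere. It
is attained at a nonnegative vector $y$. With $Y=\sum_iy_i$, we have
$\kappa\le Y\le\sqrt5$. Summing the five Lagrange equations gives
$3\kappa Y=5+4\sum_iy_iy_{i+1}$. This is at most $5+Y^2$, by Mantel's
theorem for blow-ups of $C_5$. Hence
$3\kappa\le5/Y+Y\le5/\kappa+\kappa$, so $\kappa^2\le5/2$. This proves
\eqref{eq:pent1}.

Next put $a=\frac15-2\xi+\sqrt{2\omega}$. Then $a_i\le a$ by \eqref{eq:ai}.
Also $a\ge1/5$, because $5\xi\le w\le\sqrt{5\omega}$. From $\int u=0$,
\eqref{eq:local}, and Cauchy--Schwarz outside $\bigcup_iV_i$, we get
\[
 \sum_ia_i(p-s_i)\le\sqrt{rv}\le ar+\tfrac54v.
\]
Together with \eqref{eq:ai} and \eqref{eq:r}, this gives
\[
 bw-3\omega\le\sum_ia_iw_i\le a(w-5\xi)+\tfrac54v.
\]
Therefore $5b\xi\le3\omega+(a-b)(w-5\xi)+\frac54v$. Since
$a-b=\sqrt{2\omega}-5\xi$, inequality \eqref{eq:pent2} follows.
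\end{proof}

\section{Global maximizers at later times}\label{sec:phases}

\subsection{The bipartite phase}

Put $p_0=0.4497$ and $h_*=h_{9/2}$. Direct evaluation gives
$h_*'(p_0)<1/2<h_*'(0.45)$. For $\tc\le\tau\le9/2$ we have
$h_\tau'\le h_*'$ on $[0,1/2]$, and hence $p_\tau>p_0$. The following
numerical lemmas are proved in Appendix~\ref{app:scalar}. As before,
$\xi=p-2/5$ and $b=3p-1$.

\begin{lemma}\label{lem:scalar}
Let $0\le\nu\le m\le p\le\rho\le1/2$, where $m=(\rho+\nu)/2$. Let
$\sigma\ge0$ and $\gamma=p-m$. Suppose that
\[
 \rho^4+\nu^4\ge c(p)+2\sigma,\qquad \rho^5-\nu^5\le\frac2{625},\qquad
 \gamma\ge\int_m^{p_0}(1-2h_*')\quad\text{if }m\le p_0.
\]
Then $\xi\ge0.0065$, and
\[
 2.67(p_0-p)_+^2\le\gamma\le0.0125,\qquad
 2\sigma\le\min\{0.052\xi,\ 0.00156,\ b^3/16\}.
\]
\end{lemma}

\begin{lemma}\label{lem:Gamma}
If $0.4065\le p\le1/2$, then
$\Gamma(p)\le0.58p^3b^2\bigl(1+907(p_0-p)_+^2\bigr)$.
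\end{lemma}

We also use the theorem of Grzesik \cite{Grzesik} and of Hatami, Hladk\'y,
Kr\'al', Norine and Razborov \cite{HHKNR} that a triangle-free graph of
order $n$ has at most $(n/5)^5$ five-cycles. For triangle-free graphons it
reads $t_5\le2/625$.

\begin{proof}[Proof of Theorem~\ref{thm:phases}(i)]
Let $W$ be triangle-free with $\Psi_\tau(W)\ge p_\tau-2h(p_\tau)$. Set
\[
 \nu=\Bigl(\sum_{j\ge2}\lambda_j^4\Bigr)^{1/4},\qquad
 m=\frac{\rho+\nu}2,\qquad\gamma=p-m.
\]
Subadditivity of $\phi$ and convexity of $h$ give
$\Psi_\tau(W)\le p-h(\rho)-h(\nu)\le p-2h(m)$. Consequently
\begin{equation}\label{eq:gamma}
 \gamma\ge\int_m^{p_\tau}(1-2h')\ge0,
\end{equation}
and so $\nu\le m\le p\le\rho$. In particular, no eigenvalue is below $-p$.
Since $\sum_{j\ge2}|\lambda_j|^5\le\nu^5$,
\begin{equation}\label{eq:t5}
 t_5\ge\rho^5-\nu^5\ge10m^4(\rho-m).
\end{equation}

We claim that $t_5=0$. Suppose otherwise, and let $\omega$ be as in
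Lemma~\ref{lem:pentagon}. The hypotheses of Lemma~\ref{lem:scalar} follow
from Lemma~\ref{lem:c4}, \eqref{eq:gamma} and \eqref{eq:t5}. The factor
$(1+2p)/(8p^2)$ is at most $11/8$ for $p\ge0.4065$, and at most $1.28$ for
$p\ge0.427$. Thus Lemma~\ref{lem:degrees}(b) gives
\begin{equation}\label{eq:vbounds}
 v\le0.065\xi,\qquad v_-\le\min\{0.036\xi,\ 0.043b^3,\ 0.001\}.
\end{equation}
Here the bound $0.001$ follows from $0.036\xi$ if $p\le0.427$, and from
$\sigma\le0.00078$ otherwise.

If $\omega\le\xi/4$, divide \eqref{eq:pent2} by $\xi$ and use
$\sqrt\xi>0.08$. This gives
\[
 1.09<1+15\xi\le0.75+0.308\cdot0.719+0.082<1.06,
\]
which is false. Hence $\omega>\xi/4$.

For an upper bound, integrate $\sum_iu_-(x_i)^2$ against
$\prod_iW(x_i,x_{i+1})$. Lemma~\ref{lem:degrees}(c) gives
$\omega t_5\le5\Gamma(p)v_-$; in particular $v_->0$. Now use
\eqref{eq:t5}, Lemma~\ref{lem:degrees}(a), $v_-\le p/400$ and
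$\gamma\le0.0125$ to get
\[
 t_5\ge10m^4\Bigl(\frac{v_-}p+\gamma\Bigr)
 \ge10p^3(1-10\gamma)(1+400\gamma)v_-\ge10p^3(1+340\gamma)v_-.
\]
As $340\cdot2.67>907$, Lemmas~\ref{lem:scalar} and~\ref{lem:Gamma} imply
$\omega\le0.29b^2$.

The function $H(y)=y(b-\sqrt{5y/2})$ is concave, and
\begin{align*}
 H(\xi/4)&=\tfrac\xi4\bigl(\tfrac15+3\xi-\sqrt{5\xi/8}\bigr)
 \ge\tfrac\xi4\bigl(\tfrac15-\tfrac5{96}\bigr)>0.036\xi,\\
 H(0.29b^2)&=0.29\bigl(1-\sqrt{0.725}\bigr)b^3>0.043b^3.
\end{align*}
By \eqref{eq:vbounds}, $H(\omega)>v_-$. This contradicts \eqref{eq:pent1}
and proves the claim.

It follows from \eqref{eq:t5} that $\rho=\nu=m=p$, and then from
\eqref{eq:gamma} that $p=p_\tau$. The identities
$\sum_{j\ge2}\lambda_j^4=p^4$ and $\sum_{j\ge2}\lambda_j^5=-p^5$ force the
nonzero eigenvalues to be $p$ and $-p$, each simple. Since $\rho=p$, the
constant function is an eigenfunction. Thus $W(x,y)=p(1-f(x)f(y))$ with
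$\int f=0$ and $\|f\|=1$. The kernel $p^2(1+f(x)f(y))$ of $T^2$ vanishes
wherever $W>0$. Hence $f(x)^2f(y)^2=1$, so $f=\pm1$ and $W$ is $B_{q_\tau}$.
\end{proof}

\subsection{The nonbipartite phase}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(ii)]
It suffices to find a triangle-free graphon that beats $B_{q_\tau}$. By
\eqref{eq:z}, $z_\tau$ increases with $\tau$. The values $z_\tau=2.185$ and
$z_\tau=5.4$ correspond to $\tau=5.47\ldots$ and $\tau=24.69\ldots$.

First let $\tau\ge4.74$ and $z_\tau\le2.185$. With
$\alpha_\pm=(\sqrt5\pm1)/10$, the pentagon graphon, suggested as a
competitor in \cite[Section~9]{Song}, has
\[
 \Phi_\tau(W_{C_5})=10-2\cos(2\tau/5)-4\cos(\alpha_+\tau)-4\cos(\alpha_-\tau).
\]
Its derivative is concave on $[4.74,5.48]$ and exceeds $2.2$ at both ends.
On the other hand, $\Phi_\tau(B_{q_\tau})=\max_z(\tau z-2L(z))$ has
derivative $z_\tau<2.2$. At $\tau=4.74$ we have $2.065<z_\tau<2.066$ and
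\[
 \Phi_\tau(B_{q_\tau})<7.1571<7.1585<\Phi_\tau(W_{C_5}).
\]
This settles the first range.

Now let $G$ be a regular triangle-free graph with $p_G=t(K_2,G)$. List its
eigenvalues other than the degree, and let $\theta_j$ be their ratios to
the degree. The kernel $W=(p_\tau/p_G)W_G$ is a graphon when
$p_\tau\le p_G$, that is, when $\sinc z_\tau\le1-1/(4p_G)$. Put
$\Lambda(z)=12L(z)/z^4$, which decreases from $1$ by
Lemma~\ref{lem:concave}. For $z_\tau\in[z_1,z_2]$,
\[
 \Phi_\tau(W)-\Phi_\tau(B_{q_\tau})=L(z_\tau)-\sum_jL(\theta_jz_\tau)
 \ge\frac{z_\tau^4}{12}\Bigl(\Lambda(z_2)-\sum_j\theta_j^4\Lambda(\theta_jz_1)\Bigr).
\]
We use $C_5$, the Clebsch graph with spectrum $5,1^{(10)},(-3)^{(5)}$, and
the Higman--Sims graph with spectrum $22,2^{(77)},(-8)^{(22)}$ \cite{BH}.
\[
\begin{array}{@{}lcccc@{}}
\toprule
G&[z_1,z_2]&1-1/(4p_G)&\sum_j\theta_j^4\Lambda(\theta_jz_1)&\Lambda(z_2)\\
\midrule
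C_5&[2.185,2.6]&3/8&<0.791&>0.799\\
\text{Clebsch}&[2.6,3.7]&1/5&<0.614&>0.639\\
\text{Higman--Sims}&[3.7,5.4]&-3/22&<0.390&>0.401\\
\bottomrule
\end{array}
\]
In the first two rows the condition on $\sinc z$ holds at $z_1$, and hence
throughout. In the third it holds at both ends, and $\sin z+3z/22$ is
convex between them. Each row therefore gives a strict improvement.
\end{proof}

\subsection{Large times}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(iii)]
Maximizers exist by \cite[Corollary~3.6]{Song}. Take maximizers $W$ along a
sequence $\tau\to\infty$. It suffices to show that they are eventually
bipartite. We use the fact that cut norm convergence of graphons implies
convergence of their operators in norm.

Since $h(s)\le s^2$, we have $\Psi_\tau(W)\ge\Psi_\tau(B_{1/2})\ge1/8$.
Also $h\ge0$ and $h(s)\to s^2$ uniformly. By Fatou's lemma, every
subsequential limit $W_\infty$ satisfies $\int W_\infty(1-W_\infty)\ge1/8$.
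The indicator of its support is triangle-free, so Mantel's theorem and its
equality case force $W_\infty=B_{1/2}$. After relabeling, we may assume
that $T\to T_{B_{1/2}}$ in norm.

Let $X_0,Y_0$ be the parts of $B_{1/2}$, and put $\alpha=T\mathbf1_{X_0}$
and $\alpha'=T\mathbf1_{Y_0}$. The identity $\ip{g_x}{Tg_x}=0$ gives
$\alpha\alpha'=o(1)$ uniformly. Let $X=\{\alpha\le\alpha'\}$ and let $Y$ be
its complement. Norm convergence gives $|X\triangle X_0|=o(1)$. Hence the
degree of a point within its own part of $(X,Y)$ is $o(1)$, uniformly.

Let $W'$ be the part of $W$ across $(X,Y)$, with operator $T'$ and density
$p'$, and put $\iota=p-p'$. The positive eigenvalues
$s_1\ge s_2\ge\cdots$ of $T'$ satisfy $s_1\to1/4$ and $s_2\to0$, where
$s_2=0$ if there is only one. Let $f_i$ be corresponding orthonormal
eigenfunctions, with $f=f_1\ge0$. Changing the sign of $f_i$ on $Y$ gives
an eigenfunction $\bar f_i$ for $-s_i$, and
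$\ip{f_i}{Tf_i}-\ip{\bar f_i}{T\bar f_i}=2s_i$. As $h$ is even, convex and
nonnegative, Jensen's inequality gives
\[
 \Tr h(T)\ge\sum_i\bigl[h(\ip{f_i}{Tf_i})+h(\ip{\bar f_i}{T\bar f_i})\bigr]
 \ge2\sum_ih(s_i).
\]
Comparing $W$ with $B_{2s_1}$, we conclude that
\begin{equation}\label{eq:iota}
 (s_1-p')+2\sum_{i\ge2}h(s_i)\le\iota.
\end{equation}

For fixed $\varepsilon>0$ and $0<s\le\varepsilon$, we have
$h(s)/s^4\ge h(\varepsilon)/\varepsilon^4\to\varepsilon^{-2}$. Thus
\eqref{eq:iota} gives $\sum_{i\ge2}s_i^4\le o(1)\iota$. Moreover,
\[
 \iota\ge s_1-p'\ge(s_1-s_2)(1-\ip f{\mathbf1}^2)
 \ge\tfrac12(s_1-s_2)\|f-\mathbf1\|^2.
\]
So $Z=\{f<1/2\}$ has measure $O(\iota)$, and the internal edges meeting $Z$
contribute at most $o(1)\iota$ to $\iota$.

On $X^2\cup Y^2$, the kernel of $(T')^2$ is $2s_1^2f(x)f(y)+E(x,y)$, where
$\int E^2\le2\sum_{i\ge2}s_i^4$. By triangle-freeness this kernel vanishes
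where $W>0$. Hence $|E|\ge s_1^2/2$ on internal edges that avoid $Z$. These
edges contribute at most $4s_1^{-4}\int E^2\le o(1)\iota$. Altogether
$\iota\le o(1)\iota$, so eventually $\iota=0$.
\end{proof}

\section{Exact finite maximizers beyond the threshold}\label{sec:designs}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
For bipartiteness we adapt the argument of \cite[Lemma~7.3]{Song}. Take
maximizers $G_n$ along a sequence with $n\to\infty$ and
$\tau_n\to\tau\in[\tc,9/2]$. The normalized finite maxima converge locally
uniformly to the graphon maximum \cite[Theorem~5.2]{Song}. By
Theorem~\ref{thm:phases}(i), we may relabel $W_{G_n}$ so that its operator
$T$ converges in norm to that of $B_{q_\tau}$.

Put $Q_\tau(s)=h_\tau'(s)/s$. The cloning lemma \cite[Lemma~8.2]{Song}
states that
\[
 \zeta(x)=2d(x)-\ip{g_x}{Q_{\tau_n}(T)g_x}
\]
differs from its mean by $O(1/n)$, uniformly in $x$. Let $\alpha,\alpha'$
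be the integrals of $g_x$ over the parts of $B_{q_\tau}$. As before,
$\alpha\alpha'=o(1)$. Since $Q_\tau(0)=0$ and
$Q_\tau(\pm p_\tau)=1/(2p_\tau)$, we have, uniformly,
\[
 \zeta=2d-\frac{\alpha^2+\alpha'^2}{p_\tau}+o(1)
 =p_\tau-\frac{(d-p_\tau)^2}{p_\tau}+o(1).
\]
Now $d\to p_\tau$ in $L^2$, so the near-constancy of $\zeta$ makes this
convergence uniform. As $p_\tau>2/5$, the graph $G_n$ eventually has
minimum degree above $2n/5$. Such a triangle-free graph is bipartite
\cite{AES}. This proves the first assertion.

Let $n=2v$, and let $G$ be bipartite with $qv^2$ edges. If $q<1/v$, then
$\Phi(G)\le\tau^2/n$, so $G$ is not a maximizer for large $n$. Assume
$q\ge1/v$. Pad the singular values of its biadjacency matrix $M$ with zeros
to obtain $s_1\ge\cdots\ge s_v$. Then $\sum_is_i^2=qv^2$ and $s_1\ge qv$,
with equality in the latter only if $G$ is regular and has equal parts.
The function $1-\cos(t\sqrt y)$ is strictly concave on $[0,v^2]$, because
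$tv<\pi$. By majorization,
\[
 \Phi(G)\le f_{\tau,v}(q):=4\Bigl(1-\cos\frac{\tau q}2\Bigr)
 +4(v-1)\biggl(1-\cos\biggl(\frac\tau2\sqrt{\frac{q(1-q)}{v-1}}\biggr)\biggr).
\]
For $q=k/v$, equality means that $s_1=k$ and
$s_2^2=\cdots=s_v^2=k(v-k)/(v-1)=k-\lambda$. Equivalently, $G$ is
$k$-regular and $MM^{\mathsf T}=(k-\lambda)I+\lambda J$, where $J$ is the
all-ones matrix. This characterizes incidence graphs of symmetric
$(v,k,\lambda)$ designs.

As $v\to\infty$, the function $f_{\tau,v}$ converges in $C^2[0,1]$ to
$q\mapsto\Phi_\tau(B_q)$, uniformly for $\tau\in[\tc,9/2]$. The limit has
positive derivative on $[0,1/2]$ and negative second derivative on
$[1/2,1]$. For large $v$, therefore, $f_{\tau,v}$ has a unique maximum
point $q(\tau)$, which is continuous in $\tau$. Since
$f_{\tau,v}'(1)=2\tau\sin(\tau/2)-\tau^2/2$, we have $q(\tc)=1$. Since
$q_{9/2}<0.9$, we have $q(9/2)<0.9$ for large $v$.

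Choose $\tau\in(\tc,9/2)$ with $q(\tau)=k/v$. The incidence graphs of the
designs are then the only bipartite maximizers of $\Phi$. They satisfy
$M^{\mathsf T}M=MM^{\mathsf T}=(k-\lambda)I+\lambda J$, so the diagonal of
$\e^{-\ii tA}$ is real and constant. Thus they attain equality in
\eqref{eq:trace}. The proof is complete, since $\psi$ increases strictly
on $[0,2n]$ and $0\le\Phi\le\tau^2/2$.
\end{proof}

\section{Remaining extremal questions}\label{sec:questions}

Numerically, $\Phi_\tau(W_{C_5})$ overtakes $\Phi_\tau(B_{q_\tau})$ at
$\tau_*\approx4.734$. We expect this to be the second threshold, but our
estimates do not reach it.

\begin{problem}
Is $\tb=\tau_*$?
\end{problem}

The proof of Theorem~\ref{thm:phases}(iii) gives no explicit bound, and
part~(ii) does not identify the maximizers.

\begin{problem}
Determine the last time at which a nonbipartite maximizer exists. Is a
multiple of the Higman--Sims graphon optimal at that time?
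\end{problem}

\appendix

\section{Proofs of the numerical lemmas}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We use the three evaluations
\[
 p_0-2h_*(p_0)>0.3291,\qquad 2h_*(0.4)>3.03\cdot0.4^4,\qquad
 \tfrac12-h_*'(0.4)>0.1328.
\]
Put $\delta=\rho-m$. Since $10m^4\delta\le\rho^5-\nu^5$, we have
$\gamma\le\delta\le\delta_m:=0.00032/m^4$. Hence
\begin{equation}\label{eq:E}
 c(p)+2\sigma\le\rho^4+\nu^4\le2m^4+E(m),\qquad
 E(m)=12m^2\delta_m^2+2\delta_m^4.
\end{equation}
The function $E$ decreases, with $E(0.27)<0.0033$, $E(0.36)<0.0006$ and
$E(0.4)<0.000301$.

Suppose that $m\le0.4$. The hypothesis on $\gamma$ and
Lemma~\ref{lem:concave} give
\[
 p\ge p_0-2h_*(p_0)+2h_*(m)\ge0.3291+3.03m^4.
\]
Then $\nu^5\ge0.3291^5-0.0032>0.23^5$, so $m>0.27$. By \eqref{eq:E}, the
function $D(m)=c(0.3291+3.03m^4)-2m^4$ satisfies $D(m)\le E(m)$. But $D$
decreases on $[0,0.4]$, because $c'<0.6$ on the relevant range, and
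$D(0.36)>0.0039$ and $D(0.4)>0.0006$. This is a contradiction on both
$[0.27,0.36]$ and $[0.36,0.4]$.

Thus $m>0.4$ and $\gamma\le0.0125$. The function $\frac12-h_*'$ is concave
on $[0.4,p_0]$, so there it is at least $2.67(p_0-s)$. It follows that
$\gamma\ge2.67(p_0-m)_+^2$. In particular,
$p\ge0.4+2.67\cdot0.0497^2>0.4065$. Since $2p^4-c(p)=2p^2\eta^2$,
inequality \eqref{eq:E} gives
\begin{equation}\label{eq:sigma}
 2\sigma\le2p^2\eta^2-2(p^4-m^4)+0.000301.
\end{equation}

Suppose that $x=p_0-p\ge0$. From $\gamma\ge2.67(x+\gamma)^2$ we get
$(1-5.34x)\gamma\ge2.67x^2$. Also $p^3\ge0.087(1-5.34x)$ for $p\ge0.4$, as
one sees by comparing values and slopes at $p=0.4$. Therefore
\[
 2(p^4-m^4)\ge8p^3\gamma\Bigl(1-\frac{3\gamma}{2p}\Bigr)
 \ge8\cdot0.087\cdot2.67\cdot0.953\,x^2\ge1.77x^2.
\]
Substitute this in \eqref{eq:sigma}, together with $x=0.0497-\xi$ and
$0\le p\eta\le0.0409-0.36\xi$. The result is
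\[
 2\sigma\le P(\xi):=-0.00072+0.1171\xi-1.51\xi^2.
\]
Each of the quadratics
\[
 0.052\xi-P(\xi),\qquad 0.00156-P(\xi),\qquad
 \tfrac1{16}(0.008+0.36\xi+5.4\xi^2)-P(\xi)
\]
has positive leading coefficient and negative discriminant. As
$b^3\ge0.008+0.36\xi+5.4\xi^2$, the three bounds on $2\sigma$ follow.

If $p>p_0$, then \eqref{eq:sigma} gives $2\sigma<0.00133<P(0.0497)$. The
three bounds hold again, since they are nondecreasing in $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
The function
\[
 R(p)=\frac{\Gamma(p)}{0.58p^3b^2}
 =\frac{(1+0.02/p)^3}{15.66\,(2p-0.05)^2(3p-1)^2}
\]
is decreasing and log-convex. In the following table its values are
rounded up, and those of the parabola are rounded down.
\[
\begin{array}{@{}lcccccc@{}}
\toprule
p&0.4065&0.41&0.42&0.43&0.44&0.445\\
\midrule
R(p)&2.630&2.349&1.741&1.327&1.035&0.921\\
1+907(p_0-p)^2&2.692&2.429&1.800&1.351&1.085&1.020\\
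\bottomrule
\end{array}
\]
At each node the gap is at least $0.024$. Between consecutive nodes, $R$
lies below its chord, while the parabola falls below its own chord by at
most $907\cdot0.01^2/4<0.023$. Finally, $R(p)<1$ for $p\ge0.445$.
\end{proof}

\end{document}
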